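\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{cex}{Counterexample}
\theoremstyle{definition}
\newtheorem{quest}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Coh}{\mathsf{D^b_{coh}}}
\newcommand{\Perf}{\mathsf{D_{perf}}}
\newcommand{\QCoh}{\mathsf{D_{qcoh}}}
\newcommand{\Sing}{\mathsf{D_{sg}}}
\newcommand{\Lax}{\mathsf{D^{lax}}}
\newcommand{\LSing}{\mathsf{D^{lax}_{sg}}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ffS}{\mathfrak{S}}
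\newcommand{\rl}{\mathrm{r}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\uH}{\mathrm{H}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\IK}{{\mathrm{I}_K}}
\newcommand{\IL}{{\mathrm{I}_L}}
\newcommand{\GLK}{\mathrm{G}_{L/K}}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\coFib}{coFib}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dgCat}{dgCat}

\begin{document}

\title[Relative singularities and vanishing cycles]
{Relative singularities and $\ell$-adic vanishing cycles:\\
a counterexample and a short proof of a corrected theorem}
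\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beraldo and Pippi state that, after a ramified extension of a strictly
henselian trait, the $\ell$-adic realization of the dg-category of relative
singularities is the inertia-invariant vanishing cohomology. We show that this
is false as stated: for a quadratic extension of $\bbC[[\pi]]$ the realization
has infinite rank.

The dg-category in question is a kernel. The formula becomes true if the kernel
is taken after realization, or if it is replaced by a lax variant. We give a
short proof of this corrected theorem, compatible with the Galois action and
valid in every characteristic. We then recover the vanishing cohomology with
its full inertia action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\ssec{Posing the problem}

\sssec{}
Homological invariants of singularity categories compute vanishing cohomology.
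Over $\bbC$, results of this kind are due to Dyckerhoff \cite{Dy} and Efimov
\cite{Ef}, among others. The $\ell$-adic theory begins with
Blanc--Robalo--To\"en--Vezzosi \cite{BRTV}.

\sssec{}
Fix an excellent strictly henselian trait $S=\Spec\ccO_K$ with perfect residue
field, and a prime $\ell$ invertible on $S$. Write $i:s\to S$ for the closed
point and $\IK$ for the inertia group. Put
$\Lambda=\Ql(\beta)=\bigoplus_{m\in\mathbb Z}\Ql(m)[2m]$, and let
$\rl=\rl^\ell_S$ be the $\ell$-adic realization of dg-categories over $S$.
For $p:X\to S$ proper and flat, denote the vanishing cohomology by
\[
  V:=\RG\bigl(X_s,\Phi_p(\Lambda)\bigr).
\]
When $X$ is regular, \cite[Theorem 4.39]{BRTV} identifies $\rl(\Sing(X_s))$
with $i_*V^{\IK}[-1]$. All fixed points in this paper are homotopy fixed points.

\sssec{}
In order to see more of $V$, Beraldo and Pippi \cite{BP} pass to a finite Galois
extension $L/K$, with group $\GLK=\IK/\IL$. Let $T=\Spec\ccO_L$ and
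$t=T\times_Ss$. They use the relative singularity categories of \cite{BW,EP}
and their colimit:
\[
  \Sing(X_t\to X_T):=\Ker\bigl(\Sing(X_t)\to\Sing(X_T)\bigr),
  \qquad
  \ffS:=\varinjlim_T\Sing(X_t\to X_T).
\]
The two main theorems of \cite[\S1.2]{BP} assert that, for $X$ regular and
generically smooth, there are Galois-equivariant equivalences
\begin{align}
  \rl\bigl(\Sing(X_t\to X_T)\bigr)&\simeq i_*V^{\IL}[-1],\label{BP1}\\
  \rl(\ffS)&\simeq i_*V[-1],\label{BP2}
\end{align}
linear over $i_*\Lambda^{\IL}$ and $i_*\Lambda$ respectively. The argument
passes through explicit Koszul models, a K\"unneth theorem over a convolution
dg-category, and a d\'evissage for relatively perfect complexes.

\begin{quest}
Can one reach $V^{\IL}$, and then $V$, from dg-categories by a direct argument?
\end{quest}

\ssec{Main results}

\sssec{}
One can, but the statements have to change. We do not prove \eqref{BP1} and
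\eqref{BP2} as they stand, because both are false.

\begin{cex}[Theorem \ref{thm:cex}]
Let $S=\Spec\bbC[[\pi]]$ and $X=T=\Spec\bbC[[\sqrt\pi]]$. The left-hand sides
of \eqref{BP1} and \eqref{BP2} have infinite-dimensional $\uH^0$. The
right-hand sides have $\uH^0$ of dimension $1$ and $0$ respectively.
\end{cex}

\sssec{}
The trouble is that $\rl$ does not commute with kernels. In Section
\ref{sec:lax} we embed $\Sing(X_t\to X_T)$ in a larger dg-category
$\LSing(X_t\to X_T)$, by replacing a fiber product in its construction with a
lax fiber product. The corrected form of \eqref{BP1} is the following.

\begin{mainthm}\label{A}
Let $X$ be proper and flat over $S$.
\begin{enumerate}
\item There is a $\GLK$-equivariant equivalence of $i_*\Lambda^{\IL}$-modules,
natural in $T$,
\[
  \rl\bigl(\LSing(X_t\to X_T)\bigr)\simeq i_*V^{\IL}[-1].
\]
\item If the generic fiber of $X$ is regular, both sides are
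$\GLK$-equivariantly equivalent to
\[
  \Fib\bigl(\rl(\Sing(X_t))\to\rl(\Sing(X_T))\bigr).
\]
\end{enumerate}
\end{mainthm}

Thus \eqref{BP1} holds once the kernel and the realization are interchanged.
The scheme $X$ need not be regular, and $L/K$ may be wildly ramified.
Properness is removed in Appendix \ref{app}.

\sssec{}
Formula \eqref{BP2} needs a second correction, since $\varinjlim_LV^{\IL}$ is
not $V$ (Remark \ref{rem:colim}). Set
$\ffS^{\mathrm{lax}}:=\varinjlim_T\LSing(X_t\to X_T)$.

\begin{mainthm}\label{B}
Let $X$ be proper and flat over $S$. There is an equivalence of
$\Lambda$-modules with continuous $\IK$-action
\[
  i^*\rl(\ffS^{\mathrm{lax}})\otimes_{\Lambda^{\IK}}\Lambda\simeq V[-1].
\]
The tensor product is formed in continuous representations of $\IK$, along the
counit $\Lambda^{\IK}\to\Lambda$.
\end{mainthm}

\begin{rem}
The module structure on $\rl(\LSing)$ comes from tensor products of perfect
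complexes; see \S\ref{module}. We do not construct a two-periodic structure on
$\LSing$ itself.
\end{rem}

\ssec{Strategy of the proof of Theorem \ref{A}}

\sssec{}
Write $\rl(Y)$ for $\rl(\Perf(Y))$ and take $Y=X_T$. An Eilenberg swindle shows
that $\rl(\LSing(Y_s\to Y))$ is the cofiber of the pushforward
$\rl(Y_s)\to\rl(\Perf(Y)_{Y_s})$. For $Y=S$ this pushforward is invertible, by
Quillen's localization theorem. Comparing $Y$ with $S$ in the single diagram
\eqref{diagram} identifies the cofiber with the fiber of the product map
\[
  \rl(Y)\otimes\rl(\eta)\to\rl(Y_\eta),\qquad \eta=\Spec K.
\]
At $s$, this map is the specialization map on $\IL$-fixed points. This proves
part (1). Part (2) follows from part (1) and d\'evissage in G-theory.

\sssec{}
The realization functor, and the idea of reaching vanishing cycles through
K-theory with supports, come from \cite{BRTV}. The use of $X_T$ and of
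$\Perf(X_T)_{X_t}$ comes from \cite{BP}, and our diagram is a shorter substitute
for the computation in \cite[\S5]{BP}. The lax construction is a variant of a
known way to realize the cone of a functor; see
\cite[Proposition 3.21]{Cl}, \cite{Ta} and especially \cite[\S2]{RSW}. For
regular $X$, the realization of $\Sing(X_T)$ is studied in
\cite[Theorem B]{TV} and \cite[\S5]{BP24}; Theorem \ref{A}(2) is close to those
results, though we do not use them. Recovering a unipotent representation from
its fixed points is an idea used in \cite[\S5]{TV}.

\begin{rem}
The counterexample does not affect the theorem of \cite{BRTV}, whose formula we
recover in Remark \ref{rem:regular}. We make no claim about the results of
\cite{BP24}.
\end{rem}

\section{Preliminaries}

\ssec{Notation}

\sssec{}
Let $\pi$ be a uniformizer of $\ccO_K$, let $k$ be the residue field, and let
$j:\eta\to S$ be the generic point. Schemes are separated and of finite type
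over $S$. All functors are derived. Dg-categories are small, $\ccO_K$-linear
and taken up to Morita equivalence; they form the $\infty$-category $\dgCat_S$.
We write $\Shv(Y)$ for ind-constructible $\Ql$-complexes on $Y$, and $\RG(Y)$
for $\RG(Y,\Lambda)$. Unadorned tensor products of $\Lambda$-modules are over
$\Lambda$.

\sssec{}\label{relperf}
A subscript, as in $\Perf(Y)_Z$, imposes set-theoretic support in $Z$. We put
$\Sing(Y)=\Coh(Y)/\Perf(Y)$. For $Y$ flat over $S$, let $i_Y:Y_s\to Y$ be the
special fiber. Let $\Coh(Y_s\to Y)\subset\Coh(Y_s)$ be the full subcategory of
complexes $M$ with $i_{Y*}M$ perfect. It contains $\Perf(Y_s)$, and
\[
  \Sing(Y_s\to Y)\simeq\Coh(Y_s\to Y)/\Perf(Y_s)
\]
by \cite[Proposition 2.25]{BRTV}. We always regard $Y=X_T$ as a scheme over
$S$, so that $Y_s=X_t$ and $Y_\eta=X_L$.

\ssec{The realization of dg-categories}

\sssec{}
We use the following properties of $\rl:\dgCat_S\to\Mod_\Lambda(\Shv(S))$; see
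\cite[\S3]{BRTV} and the summary in \cite[\S2.2]{TV}.
\begin{enumerate}
\item[(R1)] It is lax symmetric monoidal, preserves filtered colimits, and
takes localization sequences to cofiber sequences.
\item[(R2)] For $q:Y\to S$, one has $\rl(Y)\simeq q_*\Lambda$ as commutative
algebras, naturally in $Y$.
\item[(R3)] It inverts a dg-functor $\sC\to\sC'$ whenever
$\HK(\sC\otimes\Perf(W))\to\HK(\sC'\otimes\Perf(W))$ is an equivalence for all
smooth affine $S$-schemes $W$. Here $\HK$ is homotopy K-theory.
\item[(R4)] For $u$ of degree $2$, one has
$\rl(\Perf(k[u^{\pm1}]))\simeq i_*(\Lambda\oplus\Lambda[1])$.
\end{enumerate}
Property (R2) includes the compatibility of the $\ell$-adic realization of
motives with direct images \cite[\S7.2]{CD}. Property (R3) holds because
$\rl(\sC)$ is the realization of the Bott-periodic motivic spectrum
$W\mapsto\HK(\sC\otimes\Perf(W))$. Property (R4) is the computation of the
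motive of two-periodic complexes in \cite{BRTV}, over the base $s$. It is used
only in the counterexample.

\sssec{}
An object of $\sC$ is a dg-functor $\Perf(S)\to\sC$, so it defines a map
$\Lambda\to\rl(\sC)$. This gives a homomorphism, natural in $\sC$
\cite[\S2.3]{TV}:
\[
  \ch:\mathrm K_0(\sC)\to\uH^0(S,\rl(\sC)).
\]

\ssec{Vanishing cohomology}

\sssec{}
We identify $\Shv(\eta)$ with complexes of continuous representations of $\IK$.
Then $(-)^{\IL}=\RG(\eta_L,-)$, where $\eta_L=\Spec L$. The cohomology of $\IL$
with coefficients in $\Ql$ is $\Ql$ in degree $0$ and $\Ql(-1)$ in degree $1$,
and vanishes otherwise. Restriction from $\IK$ is multiplication by $[L:K]$ in
degree $1$. It is therefore an equivalence of algebras
\begin{equation}\label{res}
  \Lambda^{\IK}=\RG(\eta)\xto{\ \simeq\ }\RG(\eta_L)=\Lambda^{\IL}.
\end{equation}

\sssec{}
By proper base change, $\RG(X)\simeq\RG(X_s)$, and $V$ is the cofiber of the
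pullback $\RG(X)\to\RG(X_{\bar\eta})$ \cite[Expos\'e XIII]{SGA7}. The group
$\IK$ acts trivially on the source. Taking $\IL$-fixed points gives
\begin{equation}\label{VIL}
  V^{\IL}[-1]\simeq\Fib\bigl(\RG(X)\otimes\RG(\eta_L)\to\RG(X_L)\bigr),
\end{equation}
where the arrow is the product of the two pullbacks. This equivalence is
$\Lambda^{\IL}$-linear and natural in $L$.

\section{A counterexample}\label{sec:cex}

The proofs of Theorems \ref{A} and \ref{B} do not depend on this section.

\ssec{Infinitely many independent classes}

\sssec{}
Let $\ccO_K=\bbC[[\pi]]$, and let $X=\Spec\bbC[[y]]$ with $y^2=\pi$. This scheme
is regular, and it is finite, flat and generically smooth over $S$. Its
vanishing cohomology is $V=\Lambda$, with $\IK$ acting by the quadratic
character.

For $n\geq1$, let $T=T_n=\Spec\bbC[[x]]$ with $x^{2n}=\pi$. Then
\[
  X_T=\Spec A,\qquad A=\bbC[[x,y]]/(x^{2n}-y^2),\qquad
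  A/\pi=\bbC[x,y]/(x^{2n},y^2).
\]
We have $V^{\IL}\simeq\Lambda\oplus\Lambda(-1)[-1]$. Hence
$\uH^0(V^{\IL}[-1])$ has dimension $1$, and $\uH^0(V[-1])=0$.

\sssec{}
For each integer $a\geq2$ there is a factorization in $A$
\begin{equation}\label{Ea}
  \pi=(y-ax^n)\cdot\frac{y+ax^n}{1-a^2}.
\end{equation}
So $M_a:=A/(y-ax^n)$ is killed by $\pi$ and has projective dimension one over
$A$. It defines an object of $\Sing(X_t\to X_T)$.

\begin{thm}\label{thm:cex}
For every $n\geq1$, the classes $\ch(M_a)$, $a\geq2$, are linearly independent
over $\Ql$ in $\uH^0\bigl(S,\rl(\Sing(X_t\to X_T))\bigr)$. They remain so in
$\uH^0(S,\rl(\ffS))$. In particular, \eqref{BP1} and \eqref{BP2} fail, even if
one forgets the actions and the module structures.
\end{thm}

\sssec{}
We will separate these classes by Euler characteristics. Let $\MF(A,\pi)$ be
the dg-category of matrix factorizations. Its objects are pairs
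$(\varphi,\psi)$ of square matrices over $A$ with
$\varphi\psi=\psi\varphi=\pi$. Folding a Koszul dg-module into its even and odd
parts defines a dg-functor
\begin{equation}\label{fold}
  \Sing(X_t\to X_T)\to\MF(A,\pi)
\end{equation}
\cite[\S2.4]{BRTV}, which sends $M_a$ to \eqref{Ea}. It is an equivalence
\cite{Pi}, but we only need its existence.

For an integer $c\geq2$, consider the $A/\pi$-algebra
\[
  B_c:=\bbC[z]_{(z-c)}[x]/(x^{2n}),\qquad x\mapsto x,\quad y\mapsto zx^n.
\]
For a matrix factorization $E$, the tensor product $E\otimes_AB_c$ is a
two-periodic complex.

\begin{lem}\label{finite}
The cohomology groups of $E\otimes_AB_c$ are finite-dimensional over $\bbC$.
\end{lem}

\begin{proof}
They are finitely generated over $\bbC[z]_{(z-c)}$. It is thus enough to show
that the complex becomes exact over $\bbC(z)[x]/(x^{2n})$. Lift
$E=(\varphi,\psi)$ to matrices over $\bbC[[x,y]]$, so that
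\[
  \tilde\varphi\tilde\psi=x^{2n}+(x^{2n}-y^2)\,C(x,y)
\]
for some matrix $C$. Substituting $y=zx^n$ gives matrices $f,g$ over
$\bbC(z)[[x]]$ with
\[
  fg=x^{2n}Q,\qquad Q=1+(1-z^2)\,C(x,zx^n).
\]
Modulo $x$, the determinant of $Q$ is $\det(1+(1-z^2)C(0,0))$. This polynomial
in $z$ takes the value $1$ at $z=1$, so it is nonzero. Hence $Q$ is invertible
over $\bbC(z)[[x]]$, and $f$ is injective.

If $fv=x^{2n}w$, then $fv=fgQ^{-1}w$, and so $v=gQ^{-1}w$. Thus
$\ker f=\im g$ modulo $x^{2n}$. Exchanging $\varphi$ and $\psi$ gives exactness
in the other degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cex}]
Two-periodic complexes of vector spaces with finite-dimensional cohomology
groups are the perfect $\bbC[u^{\pm1}]$-modules. By the lemma, composing
\eqref{fold} with $-\otimes_AB_c$ gives an $\ccO_K$-linear dg-functor
\[
  F_c:\Sing(X_t\to X_T)\to\Perf(\bbC[u^{\pm1}]).
\]
Up to nonzero scalars, the differentials of $F_c(M_a)$ are multiplication by
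$(z-a)x^n$ and by $(z+a)x^n$ on $B_c$. Both have kernel $x^nB_c$, and $z+a$ is a
unit. So the odd cohomology vanishes, and the even cohomology is
\[
  x^nB_c/(z-a)x^nB_c .
\]
It has dimension $n$ if $a=c$, and is zero otherwise. Consequently
\[
  \rl(F_c)\bigl(\ch(M_a)\bigr)=n\,\delta_{ac}\cdot1,
\]
where $1$ is the unit of the algebra $\rl(\Perf(\bbC[u^{\pm1}]))$. That algebra
is nonzero by (R4), so $1\neq0$. This proves the first claim.

The $T_n$, ordered by divisibility, are cofinal among the finite extensions of
$S$. The transition maps are flat and preserve the element $x^n=\sqrt\pi$, so
they send $M_a$ to $M_a$. Both $\rl$ and $\uH^0(S,-)$ preserve filtered
colimits. A linear relation in $\uH^0(S,\rl(\ffS))$ would therefore hold for
some finite $n$, which we have just excluded.
\end{proof}

\begin{rem}
The mechanism is the theory of support varieties over complete intersections
\cite{AB}, and $C$ is an Eisenbud operator \cite{Ei}. For $n=1$, the $M_a$ lie
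in the classical one-parameter family of two-dimensional modules over
$\bbC[x,y]/(x^2,y^2)$. A different failure of localization for matrix
factorizations on singular schemes appears in \cite[\S3.3]{EP}.
\end{rem}

\ssec{Where the original argument breaks}

\sssec{}
Let $a_1:G_t=t\times_Tt\to t$ be the first projection of the derived fiber
product. Let $\mathsf N\subset\Coh(G_t)$ consist of the complexes $N$ with
$a_{1*}N$ perfect. The proof of \eqref{BP1} rests on
\cite[Proposition 3.2.7]{BP}, which says that
\[
  a_{1*}:\Coh(G_t)/\mathsf N\to\Sing(t)
\]
is an equivalence. One composite with the proposed inverse is compared with the
identity only on objects. In fact the functor is not faithful.

\sssec{}
To see this, take $n=1$. Then $\ccO_t=\bbC[x]/(x^2)$ and
$\ccO_{G_t}=\ccO_t[\varepsilon]$, with $\varepsilon$ in degree $-1$. The ring
$\Ext^*_{G_t}(\bbC,\bbC)$ is the polynomial ring $\bbC[w,u]$, with $w$ in degree
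$1$ and $u$ in degree $2$. There is a triangle
$a_1^*\bbC\to\bbC\xto{u}\bbC[2]$. It splits over $t$, so $a_{1*}(u)=0$.

For $N\in\mathsf N$, the $\bbC[w,u]$-module $H=\Ext^*_{G_t}(\bbC,N)$ is finitely
generated. By the triangle, $H/uH$ embeds in the finite-dimensional space
$\Ext^*_t(\bbC,a_{1*}N)$. So $H$ is a torsion module, and it has no nonzero map
to $\bbC[w,u]$. Therefore $u$ factors through no object of $\mathsf N$, which
means that $u\neq0$ in $\Coh(G_t)/\mathsf N$.

\begin{rem}
The d\'evissage statement \cite[Theorem 4.2.3]{BP} fails as well. It would
identify $\rl(\Coh(X_t\to X_T))$ with $\rl(\Perf(X_T)_{X_t})$. By (R1) and (R2),
the group in Theorem \ref{thm:cex} would then be finite-dimensional.
\end{rem}

\section{Lax relative singularities}\label{sec:lax}

In this section $Y$ is a flat $S$-scheme.

\ssec{The construction}

\sssec{}
Let $\mathsf Q\subset\QCoh(Y_s)$ be the subcategory of $\aleph_1$-compact
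objects, that is, the closure of $\Perf(Y_s)$ under countable colimits. Define
$\Lax(Y_s\to Y)$ to be the lax fiber product \cite{Ta} of $\Perf(Y)_{Y_s}$ and
$\mathsf Q$ over $\QCoh(Y)$. Its objects are the triples
\[
  (P,M,\alpha),\qquad P\in\Perf(Y)_{Y_s},\quad M\in\mathsf Q,\quad
  \alpha:P\to i_{Y*}M .
\]

\sssec{}
An object $M\in\Coh(Y_s\to Y)$ lies in $\mathsf Q$, because its bar resolution
$(i_Y^*i_{Y*})^{\bullet+1}M$ has perfect terms. The functor
$M\mapsto(i_{Y*}M,M,\id)$ identifies $\Coh(Y_s\to Y)$ with the full subcategory
of triples for which $\alpha$ is invertible. In parallel with \S\ref{relperf},
we set
\[
  \LSing(Y_s\to Y):=\Lax(Y_s\to Y)/\Perf(Y_s).
\]
It contains $\Sing(Y_s\to Y)$ as a full subcategory. The functor $i_{Y*}$ is
$\Perf(Y)$-linear and commutes with pullback along morphisms of flat
$S$-schemes. So the construction is $\Perf(Y)$-linear and contravariantly
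functorial in $Y$.

\begin{lem}\label{swindle}
There is a cofiber sequence, natural in $Y$,
\[
  \rl(Y_s)\xto{\ i_{Y*}\ }\rl\bigl(\Perf(Y)_{Y_s}\bigr)\longrightarrow
  \rl\bigl(\LSing(Y_s\to Y)\bigr).
\]
\end{lem}

\begin{proof}
By (R1), it suffices to show that $\rl$ inverts the projection
$(P,M,\alpha)\mapsto P$. This projection has kernel $\mathsf Q$ and the fully
faithful right adjoint $P\mapsto(P,0,0)$. So it fits in a localization sequence
\[
  \mathsf Q\to\Lax(Y_s\to Y)\to\Perf(Y)_{Y_s}.
\]
The endofunctor $\sigma(M)=\bigoplus_{\mathbb N}M$ of $\mathsf Q$ satisfies
$\sigma\simeq\id\oplus\sigma$. Hence $\rl(\sigma)=\id+\rl(\sigma)$, and
$\rl(\mathsf Q)=0$.
\end{proof}

\ssec{Comparison with singularity categories}

This subsection is needed only for part (2) of Theorem \ref{A}. The next lemma
is the standard d\'evissage for G-theory. We include a proof for completeness.

\begin{lem}\label{devissage}
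The functor $\rl$ inverts $i_{Y*}:\Coh(Y_s)\to\Coh(Y)_{Y_s}$.
\end{lem}

\begin{proof}
Let $W$ be smooth and affine over $S$. We claim that, for any $S$-scheme $Y'$
and any closed $Z\subset Y'_s$, the functor
\[
  \Coh(Y')_Z\otimes\Perf(W)\to\Coh(Y'\times_SW)_{Z\times_SW}
\]
is an equivalence. It is fully faithful by flat base change. For generation, we
use noetherian induction on $Z$. Give $Z$ its reduced structure and choose a
nonempty regular affine open $U\subset Z$. The scheme $U\times_SW$ is regular
and affine. So $\Coh(Z\times_SW)$ is generated by its structure sheaf together
with the complexes supported over $Z\smallsetminus U$. By induction, the image
of our functor thus contains all pushforwards from $Z\times_SW$. These generate
the target.

Apply the claim to $Y'=Y_s$ and to $Y'=Y$, with $Z=Y_s$. After tensoring with
$\Perf(W)$, the functor $i_{Y*}$ becomes
$\Coh(Y_s\times_SW)\to\Coh(Y\times_SW)_{Y_s\times_SW}$. This is an equivalence
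on non-connective K-theory, by Quillen's localization sequence in G-theory
\cite[\S7]{Qu} and the vanishing of negative G-groups \cite{Sc}. The same holds
for every $W\times\mathbb A^m$, so it is an equivalence on $\HK$. Now use (R3).
\end{proof}

\begin{prop}\label{kernel}
If $Y_\eta$ is regular, there is an equivalence, natural for flat morphisms,
\[
  \rl\bigl(\LSing(Y_s\to Y)\bigr)\simeq
  \Fib\bigl(\rl(\Sing(Y_s))\xto{i_{Y*}}\rl(\Sing(Y))\bigr).
\]
\end{prop}

\begin{proof}
Apply $\rl$ to the square
\[
\begin{CD}
  \Perf(Y_s) @>>> \Coh(Y_s)\\
  @V{i_{Y*}}VV @VV{i_{Y*}}V\\
  \Perf(Y)_{Y_s} @>>> \Coh(Y)_{Y_s}.
\end{CD}
\]
By Lemmas \ref{swindle} and \ref{devissage}, the columns have cofibers
$\rl(\LSing(Y_s\to Y))$ and $0$. The top row has cofiber $\rl(\Sing(Y_s))$. The
bottom row has cofiber $\rl(\Sing(Y))$, because
\[
  \Perf(Y)/\Perf(Y)_{Y_s}\simeq\Perf(Y_\eta)=\Coh(Y_\eta)
  \simeq\Coh(Y)/\Coh(Y)_{Y_s}.
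\]
Computing the total cofiber of the square in these two ways gives the result.
\end{proof}

\begin{rem}\label{rem:regular}
If $Y$ is regular, the composite $\Coh(Y_s)\to\Lax(Y_s\to Y)\to\Perf(Y)_{Y_s}$
is the functor of Lemma \ref{devissage}. Hence $\rl$ inverts the inclusion
$\Sing(Y_s)\subset\LSing(Y_s\to Y)$. For $X$ regular and $T=S$, Theorem \ref{A}
therefore gives back the formula $\rl(\Sing(X_s))\simeq i_*V^{\IK}[-1]$ of
\cite{BRTV}.
\end{rem}

\section{The main theorems}

\ssec{The defect of the K\"unneth formula}

\sssec{}
Let $q:Y\to S$ be proper and flat. The external product of perfect complexes
and the lax monoidal structure of $\rl$ give a morphism of $\rl(\eta)$-algebras
\[
  \kappa_\eta:\rl(Y)\otimes\rl(\eta)\to\rl(Y_\eta).
\]

\begin{prop}\label{key}
There is an equivalence $\rl\bigl(\LSing(Y_s\to Y)\bigr)\simeq\Fib(\kappa_\eta)$,
natural in $Y$.
\end{prop}

\begin{proof}
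External products commute with restriction, and also with pushforward from the
special fiber. They therefore give a commutative diagram, natural in $Y$:
\begin{equation}\label{diagram}
\minCDarrowwidth16pt
\begin{CD}
  \rl(Y)\otimes\rl(s) @>{\id\otimes i_*}>> \rl(Y)\otimes\rl(\Perf(S)_s)
    @>>> \rl(Y)\otimes\rl(S) @>>> \rl(Y)\otimes\rl(\eta)\\
  @V{\kappa_s}VV @V{\kappa}VV @V{\simeq}VV @V{\kappa_\eta}VV\\
  \rl(Y_s) @>{i_{Y*}}>> \rl(\Perf(Y)_{Y_s}) @>>> \rl(Y) @>>> \rl(Y_\eta).
\end{CD}
\end{equation}
In each row, the last three terms form a cofiber sequence, by (R1) and the
localization theorem of \cite{TT}. Hence
$\coFib(\kappa)\simeq\Fib(\kappa_\eta)$.

By (R2), the arrow $\kappa_s$ is the base change map
$i_*i^*q_*\Lambda\to i_*q_{s*}\Lambda$. It is invertible because $q$ is proper.

The arrow $\id\otimes i_*$ is invertible by (R3). Indeed, for $W$ smooth over
$S$, the schemes $W_s$, $W$ and $W_\eta$ are regular. Quillen's localization
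sequence \cite[\S7]{Qu} then says that $\HK(W_s)\to\HK(\Perf(W)_{W_s})$ is an
equivalence.

The left square now gives $\coFib(i_{Y*})\simeq\coFib(\kappa)$, and Lemma
\ref{swindle} finishes the proof.
\end{proof}

\sssec{}\label{module}
By (R2), $j^*\kappa_\eta$ is invertible. So the $\rl(\eta)$-module
$\Fib(\kappa_\eta)$ is supported on $s$, and it is a module over
$i_*i^*\rl(\eta)=i_*\Lambda^{\IK}$. We give $\rl(\LSing(Y_s\to Y))$ this module
structure. By \eqref{res}, it is the same thing as an
$i_*\Lambda^{\IL}$-module structure.

\ssec{Proof of Theorem \ref{A}}

\sssec{}
Take $Y=X_T$. By Proposition \ref{key} and \S\ref{module}, we only have to
compute the fiber of $i^*\kappa_\eta$. As $S$ is strictly henselian,
$i^*=\RG(S,-)$. So $i^*\kappa_\eta$ is the product of pullbacks
\[
  \RG(X_T)\otimes\RG(\eta)\to\RG(X_L).
\]
The pullback $\RG(X)\to\RG(X_T)$ is invertible by proper base change, since
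$X_t$ is a nilpotent thickening of $X_s$. Together with \eqref{res}, this gives
equivalences
\[
  \RG(X_T)\otimes\RG(\eta)\xleftarrow{\ \simeq\ }\RG(X)\otimes\RG(\eta)
  \xto{\ \simeq\ }\RG(X)\otimes\RG(\eta_L)
\]
of $\RG(\eta)$-algebras over $\RG(X_L)$. By \eqref{VIL}, the fiber of
$i^*\kappa_\eta$ is therefore $V^{\IL}[-1]$, with its module structure.

\sssec{}
Every arrow above is functorial for morphisms of extensions $T'\to T$ over $S$,
automorphisms included. This gives naturality in $T$ and $\GLK$-equivariance,
and proves (1). Part (2) is Proposition \ref{kernel} for $Y=X_T$: the scheme
$X_L$ is \'etale over $X_\eta$, hence regular. \qed

\ssec{Proof of Theorem \ref{B}}

\sssec{}
For $E\in\Shv(\eta)$, we view $E^{\IL}$ as an object of $\Shv(\eta)$ through the
action of $\GLK$. The counit $E^{\IL}\to E$ is linear over
$\Ql^{\IL}\to\Ql$. It thus induces a map in $\Shv(\eta)$,
\[
  \gamma_E:E^{\IL}\otimes_{\Ql^{\IL}}\Ql\to E.
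\]

\begin{lem}\label{unip}
If $E$ is constructible and $\IL$ acts unipotently on its cohomology, then
$\gamma_E$ is invertible.
\end{lem}

\begin{proof}
As $\IL$ is normal in $\IK$, the filtration of each $\uH^m(E)$ by iterated
$\IL$-invariants is $\IK$-stable. Both sides of $\gamma_E$ are exact in $E$, so
we may assume that $E$ is a representation of $\GLK$. In that case
$E^{\IL}\simeq E\otimes_{\Ql}\Ql^{\IL}$ by the projection formula, and
$\gamma_E$ is the identity.
\end{proof}

\sssec{}
By Grothendieck's monodromy theorem \cite[\S1]{Il}, an open subgroup of $\IK$
acts unipotently on $\uH^*(X_{\bar\eta},\Ql)$, and hence on
$\uH^*(X_s,\Phi_p(\Ql))$. Apply Lemma \ref{unip} to the twists and shifts of
$\RG(X_s,\Phi_p(\Ql))$, take their sum, and use \eqref{res}. We find that, for
all large $L$, the counit induces an equivalence
\[
  V^{\IL}\otimes_{\Lambda^{\IK}}\Lambda\xto{\ \simeq\ }V.
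\]
These maps are compatible as $L$ grows. By (R1) and Theorem \ref{A}, we conclude
that, in $\Shv(\eta)$,
\[
  i^*\rl(\ffS^{\mathrm{lax}})\otimes_{\Lambda^{\IK}}\Lambda
  \simeq\varinjlim_L\bigl(V^{\IL}\otimes_{\Lambda^{\IK}}\Lambda\bigr)[-1]
  \simeq V[-1].
\]
This proves Theorem \ref{B}. It also shows that one sufficiently large $T$ is
enough. \qed

\begin{rem}\label{rem:colim}
The tensor product cannot be dropped. By \eqref{res}, the group
$\uH^1(\IL,\Ql)$ survives in the colimit over $L$. In the example of Section
\ref{sec:cex}, $\varinjlim_LV^{\IL}$ thus has rank two over $\Lambda$, while $V$
has rank one.

No other choice of dg-categories with $\GLK$-actions would repair \eqref{BP2}.
By (R1), every cohomology class of the realization of their colimit is fixed by
an open subgroup of $\IK$, and this can fail for $V$. For example, let $X$ be a
regular proper model of the square of a Tate curve over $\bbC((\pi))$. The
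logarithm of monodromy $N$ satisfies $N^2\neq0$ on $\uH^2(X_{\bar\eta},\Ql)$. It
kills the kernel of the map to $\uH^2(X_s,\Phi_p(\Ql))$, so it is nonzero on the
latter group.
\end{rem}

\appendix
\section{Removing the properness hypothesis}\label{app}

\ssec{}
As in \cite[Appendix A]{BP}, one can avoid properness by working with sheaves on
$X$. We use the realization $\rl_X$ of dg-categories over $X$
\cite[Remark 2.2.2]{TV}. It satisfies (R1) and (R2) over $X$, and
$p_*\rl_X\simeq\rl$.

\ssec{}
Let $p:X\to S$ be flat, separated and of finite type. We claim that there is a
$\GLK$-equivariant, $\Lambda^{\IL}$-linear equivalence
\[
  \rl_X\bigl(\LSing(X_t\to X_T)\bigr)\simeq i_{X*}\Phi_p(\Lambda)^{\IL}[-1].
\]

\begin{proof}
Let $v:Y=X_T\to X$ and $h:X_L\to X$ be the projections. The proof of Lemma
\ref{swindle} is $\Perf(X)$-linear, so the lemma holds for $\rl_X$. For
$\sC\in\dgCat_S$, the pullback $\sC\to\Perf(Y)\otimes\sC$ gives, by adjunction
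and $v_*\Lambda$-linear extension, a natural map
\[
  v_*\Lambda\otimes p^*\rl(\sC)\to\rl_X(\Perf(Y)\otimes\sC).
\]
Use these maps as the columns of \eqref{diagram}. The first column is invertible
because $v$ is finite, and the rest of the proof of Proposition \ref{key} is
unchanged. We obtain
\[
  \rl_X\bigl(\LSing(X_t\to X_T)\bigr)\simeq
  \Fib\bigl(v_*\Lambda\otimes p^*j_*\Lambda\to h_*\Lambda\bigr).
\]
The arrow is invertible over $X_\eta$. Over $X_s$, we have
$i_X^*v_*\Lambda\simeq\Lambda$, so by \eqref{res} the arrow is the product of
pullbacks
\[
  \Lambda_{X_s}\otimes\RG(\eta_L)\to i_X^*h_*\Lambda .
\]
By Galois descent for nearby cycles \cite[Proposition 4.31]{BRTV}, this is the
specialization map $\Lambda_{X_s}\to\Psi_p(\Lambda)$ on $\IL$-fixed points. Its
fiber is $\Phi_p(\Lambda)^{\IL}[-1]$. All the maps are again functorial in $T$.
\end{proof}

\end{document}
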